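\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[q-deformations of classical W-algebras]
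{q-difference Drinfeld--Sokolov reduction for arbitrary nilpotent elements
of Lie algebras and superalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct q-deformations of the classical affine W-algebras attached to
all nilpotent elements of all reductive Lie algebras. For basic classical Lie
superalgebras the same is done up to free fermions, which are absent for
$\mathfrak{gl}(m|n)$ and for the superconformal algebras. The deformations
come from difference Drinfeld--Sokolov reduction onto Sevostyanov's slices.
The main step is to compute the limit $q\to1$ of the reduced bracket at every
conjugacy class meeting the slice.
\end{abstract}
\maketitle

\section{Introduction}

The Drinfeld--Sokolov reduction \cite{ds} produces the second Gelfand--Dickey
bracket from the linear Poisson bracket of an affine Lie algebra. Its input is
a principal nilpotent element. Any other nilpotent element $f$ may be used
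instead, and the underlying Lie algebra $\g$ may be replaced by a superalgebra
\cite{Feher,DKV,Suh}. The resulting Poisson algebras $\cW(\g,f)$ are the
classical affine W-algebras. They include the current algebras, the
Bershadsky--Polyakov algebra and the superconformal algebras \cite{KW}.

For principal $f$ a q-deformation has long been known. E.~Frenkel and
N.~Reshetikhin found it in the center of the quantum affine algebra at the
critical level \cite{FR}. In \cite{FRS,SS} it was obtained by a reduction of
first order q-difference operators, in which a Coxeter element takes over the
role of $f$ and determines the r-matrix. A.~Pirozerski and
M.~Semenov-Tian-Shansky carried this reduction over to matrices of complex
size \cite{PS}. The passage to the limit $q\to1$ in type $A$ is studied in
detail in \cite{CS}.

Beyond this case the known deformations form particular families, constructed
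at the quantum level by means of free fields. Examples are the subregular
W-algebras of type $A$ \cite{Har,BBF}, the $N=2$ superconformal algebra
\cite{AHKS}, and principal W-superalgebras of classical types
\cite{FJMV,Koj}. We know of no construction which deforms $\cW(\g,f)$ for
a general pair $(\g,f)$.

In finite dimensions the necessary geometry is available. A.~Sevostyanov
attached a transversal slice $\Sigma$ in the group to every Weyl group element
$w$ and defined a Poisson structure on it \cite{Sev1}. He also proved that
every conjugacy class meets some such slice of complementary dimension
\cite{Sev2}. It is natural to perform the difference reduction onto $\Sigma$.
The difficulty is to identify the result. The constraints, the unipotent gauge
group and the r-matrix are all built from the eigenplanes of $w$, and in
general they are not compatible with the grading defined by $f$. So one cannot
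simply let $q\to1$ in the reduction procedure.

In the present paper we construct the difference reduction for every $w$, for
Lie algebras and superalgebras alike, and we compute its limits. As $q\to1$, a
loop in $\Sigma$ may concentrate near various points $g=s\exp f$ (Jordan
decomposition). We prove that the limit at the conjugacy class of $g$ is
\[
\cW(\g^s,f)\otimes(\text{free fields}),
\]
where $\g^s$ is the centralizer of $s$ and the number of free fields is
$\dim\Sigma-\dim\g^g$ (Theorem \ref{limit}). Combined with \cite{Sev2}, this
gives our main result, Theorem \ref{main}: \emph{for a reductive Lie algebra
$\g$ and any nilpotent $f$, the algebra $\cW(\g,f)$ is the limit of a
q-difference Drinfeld--Sokolov reduction. For a basic classical superalgebra
this is true up to a tensor factor of free fermions, and no such factor is
needed for $\mathfrak{gl}(m|n)$ or for minimal $f$.} We also find that one
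deformed algebra usually has several different limits, even in the principal
case.

The method is to compare the reduced brackets rather than the reductions. We
describe the reduced bracket by equations in which almost nothing remains of
the r-matrix. Near $g$ a formal gauge transformation moves $\Sigma$ to an
exponentiated Slodowy slice. This changes the equations by a bilinear form
which we cannot compute. However, the form has no poles, and a count of
conformal weights shows that it does not affect the W-algebra in the limit.
The model for this argument is the local theory of Poisson and Dirac
structures \cite{Wei,SW}; for the Dirac geometry of the finite-dimensional
slices see \cite{BM}.

For Lie algebras, the existence of the reduced bracket is a fairly direct
combination of \cite{SS} and \cite{Sev1}. The new points are the limit
theorem, its consequences, and the super case. All our results concern Poisson
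algebras; we do not quantize them.

The paper is organized as follows. Section 2 reviews classical W-algebras and
the slices. In section 3 we prove the cross-section theorem, and in section 4
we choose the r-matrix and carry out the reduction. Section 5 gives equations
for the quotient bracket, with the q-deformed Neveu--Schwarz algebra as an
example. The limit theorem is proved in section 6 and applied in section 7.

The following notation is used throughout. Let $G$ be a complex affine
algebraic group or supergroup whose even part $G_{\bar0}$ is connected and
reductive. We assume that its Lie superalgebra $\g$ has a non-degenerate
invariant even supersymmetric form, and that a Cartan subalgebra
$\h\subset\g_{\bar0}$ is its own centralizer in $\g$. This covers reductive
Lie algebras, $\mathfrak{gl}(m|n)$ and all basic classical superalgebras.
Dimensions are pairs (even$\,|\,$odd).

We fix $q$ with $0<|q|<1$ and put $K=\mathbb C((z^{-1}))$,
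\[
\hat ha(z)={}^ha(z)=a(qz),\qquad \int a(z)\frac{dz}z=\text{constant term of }a .
\]
Let $\Lambda$ be the Grassmann algebra on countably many generators. For an
affine supervariety $X$ we denote by $LX$ the set of its
$K\otimes\Lambda$-points. Then $LG$ is an ordinary group, $L\g$ is an ordinary
Lie algebra, and $\langle a,b\rangle=\int(a(z),b(z))\,dz/z$ is a symmetric
$\hat h$-invariant form on $L\g$. Thus no signs occur in the super case. For
Lie algebras one may ignore $\Lambda$.

A \emph{difference polynomial} on $X$ is a polynomial in the expressions
$\hat h^kF(\cL)$, where $\cL\in LX$ and $F$ is a regular function on $X$. A
\emph{difference operator} is a Laurent polynomial in $\hat h$ with such
coefficients. By a \emph{functional} we mean a polynomial in integrals of
expressions built from difference polynomials and fixed elements of
$K\otimes\Lambda$ by sums, products and the operators $\hat h^{\pm1}$,
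$(1-c\hat h)^{-1}$, where $c\ne1$ is a root of unity. Gradients of
functionals are built from expressions of the same kind.

\section{Classical W-algebras and transversal slices: a review.}

\subsection{W-algebras in the Slodowy gauge.}

Let $\fc$ be a finite-dimensional Lie superalgebra with a non-degenerate
invariant form. Let $e,\rho,f$ be even elements with $[\rho,e]=e$,
$[\rho,f]=-f$, $[e,f]=2\rho$. Choose a homogeneous basis $e_a$ of the
centralizer $\fc^e$ with
\[
[\rho,e_a]=(\Delta_a-1)e_a,\qquad \Delta_a\ge1,
\]
and put $x=\sum x_ae_a$, where the $x_a$ are fields.

The algebra $\cW(\fc,f)$ is the Dirac reduction of the affine Lie--Poisson
bracket to the slice $f+x$; see \cite{Feher,DKV,Suh}. This means that the
Hamiltonian vector $\delta x$ of a covector $\mu$ is found from the system
\begin{equation}\label{ds}
\partial\eta-[f+x,\eta]=\delta x,\qquad
\mu(\delta'x)=\langle\eta,\delta'x\rangle\quad\text{for all }\delta'x .
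\end{equation}
Here $\eta$ takes values in $\fc$, and $\delta x,\delta'x$ in $\fc^e$.

The system has a unique solution, given by differential operators with
polynomial coefficients. Indeed, without the terms $\partial\eta-[x,\eta]$ it
is uniquely solvable, because $\fc=[f,\fc]\oplus\fc^e$ and $\fc^f$ is dual to
$\fc^e$. The omitted terms do not lower the $\rho$-degree, while inverting
$\ad f$ raises it, so the iteration terminates. We write $\delta x=\Pi^0\mu$.
If $x_a$ has weight $\Delta_a$ and $\partial$ has weight $1$, then
$\Pi^0_{ab}$ is homogeneous of weight $\Delta_a+\Delta_b-1$.

By \emph{free fields} we mean fields $y_i$ of weight $\frac12$ whose
Hamiltonian operator is a constant non-degenerate matrix. The even ones form
$\beta\gamma$-systems, and the odd ones are free fermions.

\subsection{Slices attached to Weyl group elements.}

The definitions below are those of \cite{Sev1,Sev2}, extended to odd roots.
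Let $H\subset G_{\bar0}$ be the maximal torus with Lie algebra $\h$. Let
$\Phi$ be the set of all roots of $\g$ and $V$ its real span. A \emph{slice
datum} consists of
\begin{enumerate}
\item an element $w$ of the Weyl group of $G_{\bar0}$ and a representative
$\dot w\in G_{\bar0}$;
\item an ordered decomposition $V=V^w\oplus V_1\oplus\dots\oplus V_k$, where
each $V_i$ is either a plane which $w$ rotates through an angle in $(0,\pi)$,
or a line on which $w=-1$;
\item linear forms $\ell_i$ on $V_i$ which do not vanish on any non-zero
component $\alpha_i\in V_i$ of a root $\alpha$.
\end{enumerate}

Suppose $w\alpha\neq\alpha$. The \emph{leading component} of $\alpha$ is the
first non-zero one among $\alpha_1,\dots,\alpha_k$. We put $\alpha\in\Phi_\pm$
according to the sign of the corresponding $\ell_i(\alpha_i)$. The sum of a
$w$-orbit in $V_i$ is zero, so for $\alpha\in\Phi_+$ the number
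\[
d(\alpha)=\min\{j\ge1:\ w^j\alpha\in\Phi_-\}
\]
is finite. The next property is the convexity used in \cite{NTY}; compare
also \cite{Mal}.

\begin{lemma}\label{convex}
If $\alpha,\beta\in\Phi_+$ and $\alpha+\beta\in\Phi$, then
$\alpha+\beta\in\Phi_+$, and $d(\alpha+\beta)$ lies between $d(\alpha)$ and
$d(\beta)$, the endpoints included. If $\alpha\in\Phi_+$, $w\gamma=\gamma$ and
$\alpha+\gamma\in\Phi$, then $\alpha+\gamma\in\Phi_+$ and
$d(\alpha+\gamma)=d(\alpha)$.
\end{lemma}

\emph{Proof.} The sign and the value of $d$ depend only on the leading
component. This proves the second assertion. It also proves the first one when
the leading components of $\alpha$ and $\beta$ lie in different $V_i$. If they
lie in the same line, all three values of $d$ equal $1$. If they lie in the
same plane, their sum belongs to the sector between them in the half-plane
$\ell_i>0$. On this half-plane $d$ is a monotone function of the polar angle.
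$\blacksquare$

Let $\n$ and $\n_-$ be the sums of the root spaces for $\Phi_+$ and $\Phi_-$.
Let $\n_{\le j},\n_{>j}\subset\n$ correspond to the roots with $d\le j$ and
$d>j$. Put $\h'=(1-w)\h$ and
\[
\m=\h^w\oplus\bigoplus_{w\gamma=\gamma}\g_\gamma,\qquad
\fl=\m\oplus\h',\qquad \p=\fl\oplus\n .
\]
These are subalgebras, $\h'$ is central in $\fl$, and
\[
\n^\perp=\p,\qquad(\m+\n)^\perp=\h'+\n .
\]
By Lemma \ref{convex}, $\n_{\le j}$ and $\n_{>j}$ are subalgebras normalized
by $\fl$. The corresponding unipotent groups give a unique factorization
$N=N_{>j}N_{\le j}$, as one sees by induction on the height of roots.

Let $M$ be the subgroup with Lie superalgebra $\m$ whose even part is
generated by $H^w$ and the root subgroups of the fixed even roots. It
normalizes all the groups $N_{\le j},N_{>j}$, and $\dot w$ normalizes $M$. Put
\[
N_w=N_{\le1},\qquad \Sigma=\dot wMN_w,\qquad Y=N\dot wMN .
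\]
We identify a tangent vector $\delta\cL$ with $\cL^{-1}\delta\cL$. The tangent
spaces of $\Sigma$ are then all equal to $\s=\m\oplus\n_{\le1}$.

\begin{theorem}[\cite{Sev2}]\label{sev}
Let $\g$ be a Lie algebra. For every conjugacy class $\mathcal O\subset G$
there is a slice datum such that $\Sigma$ meets $\mathcal O$ and
$\dim\Sigma=\operatorname{codim}\mathcal O$. The same datum serves all classes
in one stratum of Lusztig's partition \cite{Lus} of $G$.
\end{theorem}

In \cite{Sev2} the group is semisimple. The reductive case follows, since $M$
contains the center of $G$.

\section{Gauge orbits of the unipotent group and the cross-section theorem.}

We first describe $Y$. Let $G_\fl$ be the Levi subgroup with Lie superalgebra
$\fl$. The set $G^\circ=\dot wN_-G_\fl N$ is affine and open in $G$, and it is
isomorphic to $N_-\times G_\fl\times N$. We have
$\dot w^{-1}N\dot w=N'_-N_{>1}$, where $N'_-\subset N_-$ corresponds to the
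roots $\beta\in\Phi_-$ with $w\beta\in\Phi_+$. Since $N=N_{>1}N_w$, it follows
that $Y=\dot wN'_-MN$ is closed in $G^\circ$, and that
\begin{equation}\label{Y}
N\times M\times N_w\to Y,\qquad(n_1,m,n)\mapsto n_1\dot wmn,
\end{equation}
is an isomorphism. Note that $Y$ is stable under left and right multiplication
by $MN$.

The gauge action of $LG$ on itself is $\cL\mapsto{}^hU\cL U^{-1}$. The
subgroup $LN$ preserves $LY$.

\begin{theorem}\label{cross}
The map $LN\times L\Sigma\to LY$, $(U,\cL)\mapsto{}^hU\cL U^{-1}$, is
bijective, and its inverse is given by difference polynomials. This remains
true if $K\otimes\Lambda$ is replaced by any supercommutative algebra with an
automorphism $\hat h$.
\end{theorem}

For Lie algebras, theorems of this kind are proved in \cite{SS,Sev1,HL,NTY}.
The following argument also covers the super case.

\emph{Proof.} Let $\cL=n_1\dot wmn\in LY$. We look for $U\in LN$ with
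${}^hU^{-1}\cL U\in L\Sigma$. Factor $nU=p(U)n'$, where $p(U)\in LN_{>1}$ and
$n'\in LN_w$. Then
\[
{}^hU^{-1}\cL U=
\bigl[{}^hU^{-1}n_1\,(\dot wm)p(U)(\dot wm)^{-1}\bigr]\,\dot wmn',
\]
and the expression in square brackets lies in $LN$. By (\ref{Y}) we need it to
equal $1$. Thus $U$ must be a fixed point of the map
\[
\Psi(U)=\hat h^{-1}\bigl(n_1\,(\dot wm)p(U)(\dot wm)^{-1}\bigr).
\]

Suppose that $U'\in U\cdot LN_{\le j+1}$ with $j\ge0$. Then $p(U)^{-1}p(U')$
lies in $LN_{>1}\cap LN_{\le j+1}$. Conjugation by $\dot wm$ maps this group
into $LN_{\le j}$, because $d(w\alpha)=d(\alpha)-1$ when $d(\alpha)>1$. Hence
$\Psi(U')\in\Psi(U)\cdot LN_{\le j}$.

Now $N_{\le0}=1$, and $N_{\le j_0}=N$ for some $j_0$. So $\Psi^{j_0}$ is a
constant map. Its value $\Psi^{j_0}(1)$ is the unique fixed point of $\Psi$,
and it is a difference polynomial in $n_1,m,n$. $\blacksquare$

Let $\pi:LY\to L\Sigma$ be the resulting projection. Put
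\[
T=T_\cL=\Ad(\cL^{-1})\circ\hat h .
\]
This is an orthogonal operator on $L\g$, and the infinitesimal gauge
transformation $\xi$ produces the tangent vector $(T-1)\xi$. Applying Theorem
\ref{cross} over the dual numbers we obtain

\begin{corollary}\label{lin}
For $\cL\in L\Sigma$ the operator $T-1$ is injective on $L\n$, and the tangent
space of $LY$ at $\cL$ is $(T-1)L\n\oplus L\s$. The components of a tangent
vector in $L\n$ and $L\s$ are given by difference operators.
\end{corollary}

\section{The r-matrix and the reduction.}

Extend $\Phi_+$ to a positive system of $\g$ by means of a generic linear form
on $V^w$. Let $\mathcal P_+,\mathcal P_-,\mathcal P_0$ be the projections onto
the positive, negative and Cartan parts of $L\g$. Put
\begin{equation}\label{r}
r=\tfrac12(\mathcal P_+-\mathcal P_-)+r_0\mathcal P_0,\qquad
r_0=\begin{cases}
\dfrac12\,\dfrac{1+\hat hw^{-1}}{1-\hat hw^{-1}}&\text{on }L\h',\\[2mm]
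0&\text{on }L\h^w,
\end{cases}
\end{equation}
and $r_\pm=r\pm\frac12$. The denominator is invertible, since $|q|<1$ and the
eigenvalues of $w$ on $\h'$ are roots of unity different from $1$. The
operator $r$ is skew-symmetric and commutes with $\hat h$. It preserves $L\n$,
$L\m$ and $L\h'$. Like every operator of this triangular form, it satisfies
the modified classical Yang--Baxter equation.

We represent a covector at $\cL\in LG$ by an element $b\in L\g$, paired with
$\cL^{-1}\delta\cL$. Put $a=T^{-1}b$ and
\begin{equation}\label{xi}
Z(b)=a-b,\qquad \xi(b)=\tfrac12(a+b)-rZ(b)=b-r_-Z(b)=a-r_+Z(b).
\end{equation}
The skew-symmetric form
\begin{equation}\label{sts}
\{b',b\}=\langle Z(b'),\xi(b)\rangle=\langle b',(T-1)\xi(b)\rangle,
\end{equation}
evaluated on gradients, is the gauge covariant Poisson bracket of \cite{Sem}.
It is the bracket used in \cite{FRS,SS,PS}. Its Jacobi identity is a formal
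consequence of the Yang--Baxter equation and of $r\hat h=\hat hr$, so it holds
for our functionals on $LG^\circ$.

A covector $b$ at a point of $LY$ will be called \emph{horizontal} if it
annihilates $(T-1)L\n$. Equivalently, $Z(b)\in L\p$.

\begin{lemma}\label{conormal}
Let $b$ be conormal to $LY$. Then $a$ and $b$ belong to $L(\h'+\n)$, their
Cartan components satisfy $b_0=\hat hw^{-1}a_0$, and $\xi(b)\in L\n$.
\end{lemma}

\emph{Proof.} Since $Y$ is stable under $MN$ on both sides, $b$ and
$\Ad(\cL)b=\hat ha$ are orthogonal to $L(\m+\n)$. This is the first assertion.
For $\cL=n_1\dot wmn$ we have
\[
\Ad(n_1^{-1})\hat ha=\Ad(\dot w)\Ad(mn)b .
\]
The group $MN$ acts trivially on $(\h'+\n)/\n$. Taking Cartan components we
get $\hat ha_0=wb_0$. Finally, $\xi(b)$ lies in $L(\h'+\n)$, and its Cartan
component is
\[
\tfrac12(1+\hat hw^{-1})a_0-r_0(1-\hat hw^{-1})a_0=0.\qquad\blacksquare
\]

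\begin{remark}
Every $b_0\in L\h'$ occurs: take $b=\Ad(n^{-1})b_0$ at $\cL=\dot wmn$. So the
last assertion of the lemma forces the value of $r_0$ on $L\h'$. For a Coxeter
element, (\ref{r}) is the elliptic r-matrix of \cite{FRS,SS}.
\end{remark}

\begin{theorem}\label{red}
There is a unique Poisson bracket on $L\Sigma$ such that
\[
\{\varphi,\psi\}\circ\pi=\{\hat\varphi,\hat\psi\}\big|_{LY}
\]
for all functionals $\hat\varphi,\hat\psi$ on $LG^\circ$ extending
$\varphi\circ\pi,\psi\circ\pi$. Its Hamiltonian operator has the form
$\cH=A+B^*r_0B$, where $A$ and $B$ are difference operators whose coefficients
are independent of $q$.
\end{theorem}

\emph{Proof.} Extensions exist, since $\pi$ is given by difference polynomials
and $Y$ is closed in the affine variety $G^\circ$. Their gradients along $LY$
are horizontal. By Lemma \ref{conormal}, $\{b',b\}=0$ if $b'$ is horizontal
and $b$ is conormal. Together with skew-symmetry, this shows that the bracket
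of two horizontal covectors depends only on their restrictions to $LY$.

Let us check that $\{\hat\varphi,\hat\psi\}|_{LY}$ is $LN$-invariant. The gauge
transformation by $U\in LN$ carries $a,b$ to $\Ad(U)a,\Ad(U)b$. The term
$\frac12\langle Z(b'),a+b\rangle$ of (\ref{sts}) is unchanged. For horizontal
covectors the remaining term $\langle Z(b'),rZ(b)\rangle$ depends only on the
$\fl$-components of $Z(b')$ and $Z(b)$, and $\Ad(U)$ does not change them. The
transported gradient of $\hat\varphi$ agrees on $LY$ with the gradient at the
new point, and likewise for $\hat\psi$. This proves invariance.

Thus $\{\varphi,\psi\}$ is well defined, and $\{\hat\varphi,\hat\psi\}$ is an
extension of $\{\varphi,\psi\}\circ\pi$. The Jacobi identity is therefore
inherited from $LG^\circ$.

Finally, let $\omega$ be a covector on $L\Sigma$. Extend $\omega\circ d\pi$ by
zero on a complement to the tangent bundle of $Y$ in that of $G$. By Corollary
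\ref{lin}, this gives a horizontal covector $b$ which depends on $\omega$
through a difference operator. Substitution into (\ref{sts}) gives the stated
form of $\cH$. $\blacksquare$

\section{Equations for the quotient bracket.}

We write $\{\varphi,\psi\}=d\varphi(\cH\,d\psi)$. A superscript $\m$ denotes
the orthogonal projection onto $\m$.

\begin{proposition}\label{eqs}
Let $\cL=\dot wmn\in L\Sigma$, let $\omega$ be a covector on $L\Sigma$ at
$\cL$, and let $v=\cH\omega\in L\s$. There exist $\zeta\in L\g$ and
$X\in L\m$ such that
\begin{align}
v&=(T-1)\zeta,\label{e1}\\
\omega(u)&=\langle\zeta+r_-X,\,u\rangle\qquad\text{for all }u\in L\s,\label{e2}\\
v^\m&=\Theta X,\qquad\Theta=r_--\Ad(\dot wm)^{-1}\hat h\,r_+ .\label{e3}
\end{align}
\end{proposition}

\emph{Proof.} Let $b$ be a horizontal extension of $\omega$, and write
$Z=Z(b)$, $\xi=\xi(b)$. Since $\{b',b\}=0$ for all conormal $b'$, the vector
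$(T-1)\xi$ is tangent to $LY$. By Corollary \ref{lin} there is $\nu\in L\n$
such that $(T-1)(\xi+\nu)\in L\s$. Horizontal covectors annihilate $(T-1)\nu$,
so this vector is $v$. Put $\zeta=\xi+\nu$ and $X=Z^\m$. Then (\ref{e1})
holds.

By (\ref{xi}) we have $b=\zeta-\nu+r_-Z$, with $r_-Z\in L\p$. Since $\h'+\n$
is orthogonal to $\s$, this gives (\ref{e2}).

Put $P=\nu-r_+Z\in L\p$. Then $\zeta=a+P$ and $Ta=b$, so
\[
v=TP+r_-Z-\nu .
\]
In particular $TP\in L\p$. Take $\m$-components in the identity
$\Ad(mn)TP=\Ad(\dot w^{-1})\hat hP$. The group $N$ acts trivially on $\p/\n$,
and $\dot w$ preserves $\m$. Hence
\[
(TP)^\m=\Ad(\dot wm)^{-1}\hat hP^\m=-\Ad(\dot wm)^{-1}\hat h\,r_+X,
\]
which gives (\ref{e3}). $\blacksquare$

The Cayley transform $r_0$ does not enter these equations. If $w$ has no
non-zero fixed vectors in $\h$, then $\m=0$ and no r-matrix enters them at
all.

\subsection*{Example.}
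Realize $\mathfrak{osp}(1|2)$ by supermatrices with indices $+,0,-$, the
middle one being odd, and with the supertrace form. Take $w=-1$ and
\[
\cL=(e_{-+}-e_{+-}+e_{00})\exp\bigl(te_{+-}+\chi(e_{+0}+e_{0-})\bigr),
\]
where the field $t$ is even and $\chi$ is odd. Write a covector as
$\int(p\,\delta t+2\,\delta\chi\,\sigma)\,dz/z$, and put $J=tp+\chi\sigma$.
Equations (\ref{e1}) and (\ref{e2}) have the unique solution
\begin{align*}
\zeta={}&p\,e_{-+}+(\sigma-\tfrac12p\chi)(e_{0+}-e_{-0})
-\bigl((1+\hat h)^{-1}J\bigr)(e_{++}-e_{--})\\
&+\bigl(\hat h^{-1}(\sigma+\tfrac12p\chi)\bigr)(e_{+0}+e_{0-})
-(\hat h^{-1}p)\,e_{+-}.
\end{align*}
With $C=(\hat h-1)/(\hat h+1)$ the Hamiltonian operator is
\begin{align*}
\delta t&=t\,CJ-(\hat h-\hat h^{-1})p+\chi(\hat h-\hat h^{-1})\sigma
-\tfrac12\chi(\hat h+\hat h^{-1})(\chi p),\\
\delta\chi&=\tfrac12\chi\,CJ+\tfrac12(\hat h-\hat h^{-1})(\chi p)
+(t-\hat h-\hat h^{-1})\sigma .
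\end{align*}
Setting the odd variables to zero gives the q-Virasoro bracket of \cite{FR}.

Now put $q=e^\eps$, $t=2+\eps^2u$, $\chi=\eps^{3/2}\psi$, and rescale $p$ and
$\sigma$ dually. With $'=z\,d/dz$, the operator $\eps\cH$ tends to
\[
\delta u=-\tfrac12p'''+2up'+u'p+3\psi\sigma'+\psi'\sigma,\qquad
\delta\psi=\tfrac32\psi p'+\psi'p+u\sigma-\sigma'' .
\]
This is the Neveu--Schwarz bracket.

\section{The limit $q\to1$.}

\subsection{Formal neighborhoods and the statement of the theorem.}

Let $g=\dot wmn$ be a complex point of $\Sigma$. We call it
\emph{non-degenerate} if the operator $\Theta_0=r_--\Ad(\dot wm)^{-1}r_+$ on
$\m$ is invertible.

\begin{lemma}\label{points}
\begin{enumerate}
\item For every complex point $g\in\Sigma$ we have $\s+(\Ad g^{-1}-1)\g=\g$.
\item Every conjugacy class of $G_{\bar0}$ which meets $\Sigma$ contains a
non-degenerate point of $\Sigma$.
\end{enumerate}
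\end{lemma}

\emph{Proof.} (1) We use Corollary \ref{lin} and the proof of Lemma
\ref{conormal} with $\hat h=1$. Let $b$ be orthogonal to both summands. Then
$Tb=b$, and $b$ is conormal to $Y$. Hence $b\in\h'+\n$ and $b_0=w^{-1}b_0$, so
$b\in\n$. Since $T-1$ is injective on $\n$, we get $b=0$.

(2) Let $M^0$ be the identity component of the even part of $M$. After
multiplying $\dot w$ by an element of $H^w$ we may assume that $m\in M^0$.
Conjugation by $\dot w$ fixes a maximal torus of $M^0$ pointwise, so on $M^0$
it agrees with conjugation by an element of that torus. Changing $\dot w$ once
more, we may assume that it centralizes $M^0$.

Now $M^0$ acts on $\Sigma$ by conjugation, and we can move $m$ into the
positive Borel subgroup of $M^0$. Write $\m=\m_-\oplus\h^w\oplus\m_+$. The
operator $\tau=\Ad(\dot wm)^{-1}$ then preserves $\m_+$ and $\h^w\oplus\m_+$,
and it acts trivially on their quotient. The equation $\Theta_0X=0$ reads
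\[
X_-+\tfrac12X_0+\tau\bigl(\tfrac12X_0+X_+\bigr)=0 .
\]
It gives successively $X_-=0$, $X_0=0$ and $X_+=0$. $\blacksquare$

Choose regular functions $t_i$ which form local coordinates on $\Sigma$ at
$g$. Let $\cA$ be the algebra of formal series in the $\partial^kt_i$, and let
$\cD$ be the ring of series $\sum a_k\partial^k$ with $a_k\in\cA$. Both are
complete for the grading $\deg t_i=\deg\partial=1$. A square matrix over $\cD$
is invertible if and only if its constant term is.

We substitute $\hat h=e^\partial$. The operator $r_0$ has no pole at
$\hat h=1$, so $\cH$ expands to a matrix over $\cD$. This is its expansion at
$q=1$ near the constant loop $g$, with $q=e^\eps$ and
$\partial=\eps z\,d/dz$.

The arguments of sections 3--5 apply without change to the coefficient ring
$(K\otimes\Lambda)[[\eps]]$ with $\hat h=\exp(\eps z\,d/dz)$. We use them for
the loops whose coordinates $t_i$ are divisible by $\eps$. An element of $\cD$
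is determined by its action at such loops. So identities between matrices over
$\cD$ may be checked there, and Proposition \ref{eqs} is at our disposal.

A \emph{system of coordinates} is a collection of elements of $\cA$, without
constant terms, whose parts of degree one form a basis of the span of the
$t_i$. By successive approximation, $\cA$ is the algebra of formal series in
these elements and their derivatives.

Write $g=s\exp f$, where $s$ is semisimple and $f$ is a nilpotent element
fixed by $s$. Put $\fc=\g^s$. The form is non-degenerate on $\fc$, and
$\fc_{\bar0}$ is reductive. So we may choose $e,\rho\in\fc$ and use the
notation of section 2.1. Note that $\g^g=\fc^f$.

\begin{theorem}\label{limit}
Let $g=s\exp f$ be a non-degenerate point of $\Sigma$. There is a system of
coordinates $x_a,y_i$, consisting of difference polynomials on $\Sigma$, with
the following properties. The $x_a$ are indexed by the basis $e_a$ of $\fc^e$,
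and the number of the $y_i$ is $\dim\Sigma-\dim\g^g$. Give $x_a$, $y_i$,
$\partial$ the weights $\Delta_a$, $\frac12$, $1$, and let $\ord$ denote the
lowest weight occurring in an element of $\cD$. Then
\begin{equation}\label{est}
\begin{gathered}
\ord(\cH_{x_ax_b}-\Pi^0_{ab})>\Delta_a+\Delta_b-1,\qquad
\ord\cH_{x_ay_i}>\Delta_a-\tfrac12,\\
\ord(\cH_{y_iy_j}-\Omega_{ij})>0,
\end{gathered}
\end{equation}
where $\Omega$ is a constant non-degenerate matrix.
\end{theorem}

Equivalently, put $q=e^\eps$ and pass to the fields $\eps^{-\Delta_a}x_a$ and
$\eps^{-1/2}y_i$. Then $\eps\{\,\cdot\,,\cdot\,\}$ is a power series in
$\eps^{1/2}$, and its constant term is the bracket of
$\cW(\g^s,f)\otimes(\text{free fields})$. We call this Poisson algebra the
\emph{limit} of the reduced bracket at $g$.

\subsection{The exponentiated Slodowy slice.}

For $x=\sum x_ae_a$ put
\[
\cS=\cS(x)=s\exp(f+x),\qquad E(u)=\frac{1-e^{-u}}u .
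\]
Then $\cS^{-1}\delta\cS=E(\ad(f+x))\,\delta x$. We have
$(\Ad g^{-1}-1)\g=\fc^\perp\oplus[f,\fc]$, and $E(\ad f)$ is the identity
modulo $[f,\fc]$. Therefore
\begin{equation}\label{split}
\g=(\Ad g^{-1}-1)\g\ \oplus\ E(\ad f)\,\fc^e .
\end{equation}
In the next lemma $\cD$ is formed from the fields $x_a$ alone.

\begin{lemma}\label{model}
For every covector $\mu$ the system
\begin{equation}\label{mod}
(T_\cS-1)\eta=\cS^{-1}\delta\cS,\qquad
\mu(\delta'x)=\langle\eta,\cS^{-1}\delta'\cS\rangle\quad\text{for all }\delta'x
\end{equation}
has a unique solution $(\eta,\delta x)$ with values in $\g\oplus\fc^e$. We have
$\delta x=\Pi\mu$, where $\Pi$ is a matrix over $\cD$ and
\[
\ord(\Pi_{ab}-\Pi^0_{ab})\ge\Delta_a+\Delta_b .
\]
\end{lemma}

\emph{Proof.} The system is square. Consider its constant term, with $\mu=0$.
By (\ref{split}) the first equation gives $\delta x=0$ and $\eta\in\fc^f$. The
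second one then gives $\eta=0$, since $\fc^f$ is orthogonal to $[f,\fc]$ and
dual to $\fc^e$. So the system is invertible over $\cD$. Moreover, $T_\cS-1$
preserves $\fc$ and $\fc^\perp$ and is invertible on the latter. Hence $\eta$
takes values in $\fc$.

To find the weights, substitute $x_a\mapsto\eps^{\Delta_a}x_a$ and
$\partial\mapsto\eps\partial$. With $A=f+x$, the element $\cS$ becomes
\[
\eps^{\rho}\cdot s\exp(\eps A)\cdot\eps^{-\rho}.
\]
Put $\eta=\Ad(\eps^\rho)\tilde\eta$,
$\delta x_a=\eps^{\Delta_a}\delta\tilde x_a$ and
$\mu_a=\eps^{1-\Delta_a}\tilde\mu_a$. The system takes the form
\[
\frac{e^{-\eps\ad A}e^{\eps\partial}-1}{\eps}\,\tilde\eta
=E(\eps\ad A)\,\delta\tilde x,\qquad
\tilde\mu(\delta'\tilde x)=\langle\tilde\eta,E(\eps\ad A)\,\delta'\tilde x\rangle .
\]
Its coefficients are power series in $\eps$, and at $\eps=0$ it is the
invertible system (\ref{ds}). Hence
$\delta\tilde x=(\Pi^0+O(\eps))\tilde\mu$. So the substitution turns
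$\Pi_{ab}$ into $\eps^{\Delta_a+\Delta_b-1}(\Pi^0_{ab}+O(\eps))$, as required.
$\blacksquare$

\subsection{Proof of Theorem \ref{limit}.}

We begin with the coordinates. Choose a complement $\mathfrak k$ to $\g^g$ in
$\g$. By (\ref{split}), the map
\[
(\kappa,x)\mapsto{}^hk\,\cS(x)\,k^{-1},\qquad k=\exp\kappa,\quad
(\kappa,x)\in\mathfrak k\oplus\fc^e,
\]
is invertible in degree one. By successive approximation, the point
$\cL=\cL(t)$ of $\Sigma$ can be written uniquely as
\begin{equation}\label{gauge}
\cL={}^hk\,\cS(x)\,k^{-1},
\end{equation}
where the components of $\kappa$ and $x$ lie in $\cA$ and have no constant
terms. In degree one, $x$ is the projection of $\s$ onto the second summand of
(\ref{split}). This projection is surjective by Lemma \ref{points}. So we can
complete the $x_a$ to a system of coordinates by adding linear combinations
$y_i$ of the $t_j$. Their number is $\dim\Sigma-\dim\g^g$.

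Let $\omega=(\omega_x,\omega_y)$ be a covector. Let
$\delta=(\delta x,\delta y)=\cH\omega$ be its Hamiltonian vector, so that
$v=\cL^{-1}\delta\cL$ in the notation of Proposition \ref{eqs}.

\begin{lemma}\label{compare}
There is a matrix $\mathcal B$ over $\cD$ such that for every $\omega$
\begin{equation}\label{key}
\delta x=\Pi\bigl(\omega_x-(\mathcal B\delta)_x\bigr),\qquad
\omega_y=(\mathcal B\delta)_y .
\end{equation}
\end{lemma}

\emph{Proof.} Since $g$ is non-degenerate, $\Theta$ is invertible over $\cD$.
Thus $X=\Theta^{-1}v^\m$ in Proposition \ref{eqs}.

Let $\delta'$ be an arbitrary tangent vector, and put $\lambda=k^{-1}\delta k$,
$\lambda'=k^{-1}\delta'k$. From (\ref{gauge}) we get
\[
T_\cL=\Ad(k)\,T_\cS\Ad(k)^{-1},\qquad
\cL^{-1}\delta\cL=\Ad(k)\bigl[(T_\cS-1)\lambda+\cS^{-1}\delta\cS\bigr],
\]
and similarly for $\delta'$. Put $\eta=\Ad(k)^{-1}\zeta-\lambda$. Then
(\ref{e1}) becomes
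\[
(T_\cS-1)\eta=\cS^{-1}\delta\cS .
\]
Since $T_\cS$ is orthogonal, it follows that
\[
\langle\eta,(T_\cS-1)\lambda'\rangle
=-\langle T_\cS^{-1}(\cS^{-1}\delta\cS),\lambda'\rangle .
\]
So (\ref{e2}) becomes
\begin{align*}
\omega(\delta')={}&\langle\eta,\cS^{-1}\delta'\cS\rangle
-\langle T_\cS^{-1}(\cS^{-1}\delta\cS),\lambda'\rangle\\
&+\langle\lambda,(T_\cS-1)\lambda'+\cS^{-1}\delta'\cS\rangle
+\langle r_-\Theta^{-1}v^\m,\cL^{-1}\delta'\cL\rangle .
\end{align*}

The unknown $\eta$ occurs only in the first term. The other three terms form a
bilinear expression in $\delta$ and $\delta'$ with coefficients in $\cD$.
After integration by parts we write their sum as $(\mathcal B\delta)(\delta')$.
The first term depends only on $\delta'x$; call it $\mu(\delta'x)$. Then
$\omega_x=\mu+(\mathcal B\delta)_x$ and $\omega_y=(\mathcal B\delta)_y$. The
pair $(\eta,\delta x)$ solves (\ref{mod}), so $\delta x=\Pi\mu$.
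$\blacksquare$

It remains to count weights. All entries of $\mathcal B$ and $\cH$ have
$\ord\ge0$. By Lemma \ref{model} and the inequality $\Delta_c\ge1$,
\[
\ord\Pi_{ac}\ge\Delta_a+\Delta_c-1\ge\Delta_a .
\]
The first equation of (\ref{key}) now shows that every entry in the row $x_a$
of $\cH$ has $\ord\ge\Delta_a$. This gives the second estimate in (\ref{est}).

Since $\cH$ is skew-adjoint, every entry in the column $x_b$ of $\cH$ has
$\ord\ge\Delta_b$. The same is then true for the column $x_b$ of
$\mathcal B\cH$. Using (\ref{key}) again,
\[
\cH_{x_ax_b}-\Pi_{ab}=-\sum_c\Pi_{ac}(\mathcal B\cH)_{x_cx_b},
\]
and the right side has $\ord\ge\Delta_a+\Delta_b$. With Lemma \ref{model} this
gives the first estimate.

Let $\Omega$ be the constant term of the block $\cH_{yy}$; the third estimate
then holds by definition. The second equation of (\ref{key}) gives
$\mathcal B_{yx}\cH_{xy}+\mathcal B_{yy}\cH_{yy}=1$. The block $\cH_{xy}$ has
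no constant term, so $\Omega$ is invertible.

Finally, difference polynomials are dense in $\cA$, because $(\hat h-1)^kt_i$
equals $\partial^kt_i$ up to terms of higher degree. Replace each $x_a$ by a
difference polynomial which differs from it by terms of weight greater than
$\Delta_a$. The result is again a system of coordinates. It defines the same
weight filtration and has the same leading terms, so (\ref{est}) still holds.
$\blacksquare$

\section{The existence theorem.}

A nilpotent element $f\in\g_{\bar0}$ is called \emph{minimal} if the
eigenvalues of $\ad\rho$ on $\g$ belong to $\{0,\pm\frac12,\pm1\}$ and the
eigenspace for $-1$ is $\mathbb Cf$. The corresponding W-algebras include the
$N=1,2,3,4$ and big $N=4$ superconformal algebras, in the form given in
\cite{KW}.

\begin{theorem}\label{main}
Let $f\in\g_{\bar0}$ be any nilpotent element. There is a slice datum such
that the reduced bracket on $L\Sigma$ has the limit
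$\cW(\g,f)\otimes\mathcal F$, where $\mathcal F$ is generated by finitely many
free fermions. The datum can be chosen so that the limit is exactly
$\cW(\g,f)$ in each of the following cases:
\begin{enumerate}
\item $\g$ is a reductive Lie algebra;
\item $\g=\mathfrak{gl}(m|n)$;
\item $f$ is minimal.
\end{enumerate}
\end{theorem}

\emph{Proof.} By Lemma \ref{points} and Theorem \ref{limit}, it suffices to
find a slice which meets the conjugacy class of $\exp f$ and to compare
$\dim\Sigma$ with $\dim\g^f$.

Apply Theorem \ref{sev} to the class of $\exp f$ in $G_{\bar0}$. The element
$w$ acts trivially on $V$ modulo the span of the even roots, so the subspaces
$V_1,\dots,V_k$ for $G_{\bar0}$ also serve for $G$. Perturb the forms $\ell_i$
so that they do not vanish on the non-zero components of the odd roots. A small
perturbation does not change the signs of the even roots. We obtain a slice
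datum for $G$, and the even part of its slice is the slice of Theorem
\ref{sev}. Hence $\Sigma$ and $\g^f$ have the same even dimension, and all the
$y_i$ are odd. This proves the first assertion and case (1).

In case (2), let $\lambda_c$ be the sizes of the Jordan blocks of $f$ in the
even and odd parts of $\mathbb C^{m|n}$. Let $w$ be the permutation of the
standard basis with cycles of lengths $\lambda_c$. Take $\dot w$ in the product
of the groups $SL_{\lambda_c}$. The cycle $c$ contributes invariant planes or
lines with angles $2\pi j/\lambda_c$, where $1\le j\le\lambda_c/2$. Order all
these subspaces by non-decreasing angle.

Consider the roots $\epsilon_i-\epsilon_j$ with $i$ in the cycle $c$ and $j$ in
the cycle $c'$, and put $l=\max(\lambda_c,\lambda_{c'})$. If $l\ge2$, then $w$
rotates the leading component of each of them through $2\pi/l$. So exactly one
in $l$ of these roots belongs to $\Phi_+$ and has $d=1$. For $c\ne c'$ this
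contributes $\min(\lambda_c,\lambda_{c'})$ to $\dim\Sigma$. If $c\neq c'$ and
$l=1$, the single root is fixed by $w$ and contributes $1$. For $c=c'$ the
roots contribute $\lambda_c-1$, and $\h^w$ contributes $1$ more. Thus
\[
\dim\Sigma=\sum_{c,c'}\min(\lambda_c,\lambda_{c'})=\dim\g^f,
\]
with the same parities on both sides.

The count for $c=c'$ also shows that the cycle $c$ has length $\lambda_c-1$
with respect to the induced positive system of $SL_{\lambda_c}$. It is
therefore a Coxeter element, and $\Sigma$ contains the product of the Steinberg
sections of the groups $SL_{\lambda_c}$. Each of these sections contains a
regular unipotent element \cite{St}. So $\Sigma$ meets the class of $\exp f$.

In case (3), choose $\h$ containing $\rho$. Then $e$ is a root vector, say for
the root $\theta$. Let $w$ be the reflection in $\theta$, with $\theta\in\Phi_+$,
and let $\g(j)$ denote the eigenspaces of $\ad\rho$. We have
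$\n_{\le1}=\n=\g(\frac12)\oplus\g(1)$, and $\m$ has codimension one in $\g(0)$.
Hence
\[
\dim\Sigma=\dim\g(0)+\dim\g(\tfrac12)=\dim\g^f .
\]
With the standard representative $\dot w$, the slice contains the image of
$\left(\begin{smallmatrix}0&-1\\1&2\end{smallmatrix}\right)$ under the root
homomorphism $SL_2\to G_{\bar0}$. This element is conjugate to $\exp f$.
$\blacksquare$

The limits at other points of the slice are also of interest. Theorems
\ref{sev} and \ref{limit} and Lemma \ref{points} immediately give

\begin{corollary}
Let $\g$ be a reductive Lie algebra, and fix a Lusztig stratum of $G$. All the
algebras $\cW(\g^s,f)$ with $s\exp f$ in this stratum are limits of one and the
same reduced bracket.
\end{corollary}

\begin{remark}
Let $G$ be simple and simply connected, let $w$ be a Coxeter element, and let
$V_1$ be the Coxeter plane. Then we recover the reduction of \cite{SS}. Its
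slice meets every regular conjugacy class \cite{St}. So the principal
W-algebra of every centralizer $\g^s$ is a limit of the deformed W-algebra of
$\g$. For $E_8$ the limits include the principal W-algebras of types $E_8$,
$D_8$, $A_8$ and $A_4\times A_4$. Similarly, in the example of section 5 the
limit at $t=-2$ is the Virasoro algebra with one free fermion.
\end{remark}

\begin{remark}
Within this construction the factor $\mathcal F$ cannot always be removed. For
$\mathfrak{osp}(3|2)$ and $f$ principal in the even part, $\dim\g^f=(2|2)$. A
slice of even dimension $2$ requires $w=-1$, and then $\dim\Sigma=(2|3)$. We do
not know whether another construction deforms this W-superalgebra without the
extra fermion.
\end{remark}

\end{document}
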